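\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Chiral solitons with any number of quark--antiquark pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quark wave function of a chiral soliton is usually unpacked one Fock
component at a time, each new pair requiring a longer $SU(3)$ integral.
Published calculations stop at seven quarks, and omit the exchange terms there.
We perform the $SU(3)$ projection in closed form for any number of pairs, any
rotational multiplet and any number of colors, with the Pauli principle
respected exactly. In every Fock sector the $\Theta^+$ turns out to be the
nucleon with one light antiquark made strange, up to a known weight. With exact
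flavor symmetry the proton's antiquark distributions obey
$8\bar s=\bar u+4\bar d$ for all momenta and polarizations, and the antiquark
part of the $\Theta^+N$ transition is fixed by the proton's $2\bar d-\bar u$.
The Fock series for the octet, decuplet and antidecuplet norms, for the octet
and decuplet distributions, and for the $\Theta^+N$ axial charge are summed
into integrals of one determinant and its first variations.
\end{abstract}

\maketitle

\section{The need for all Fock components}

An expansion in the number of quark--antiquark ($Q\bar Q$) pairs has no small
parameter in a chiral soliton. The mean field is strong, and the average number
of pairs grows with the number of colors $N_c$. Truncation is most dangerous
for an exotic baryon. It has no 3-quark component, so a calculation that
includes the first correction for the nucleon gives only the leading term for
the $\Theta^+$.

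All components are contained in the generating functional of Petrov and
Polyakov~\cite{PP}. Diakonov~\cite{D04} wrote it in the rest frame and
extracted from it the $SU(6)$ wave functions and the 5-quark wave function of
the $\Theta^+$. Diakonov and Petrov~\cite{DP04,DP05} added the 5-quark
component of the nucleon and computed axial charges. Lorc\'e included the
5-quark exchange diagrams~\cite{L06}. He then reached seven quarks for the
octet and antidecuplet, and five for the decuplet, using computer algebra and
keeping direct diagrams only~\cite{L07,L10}. To my knowledge the expansion has
not been carried further. The later study of distribution amplitudes in
Ref.~\cite{KKP} also has to truncate the norm.

The obstacle is the flavor projection. With $n$ pairs one integrates $N_c+2n$
rotation matrices against a Wigner function, and then contracts two of the
resulting tensors in all possible ways.

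Below I remove this obstacle. The main result is the pair of formulas
(\ref{master}) and (\ref{lead}), which give every Fock component of every
rotational multiplet by isospin algebra alone. They simplify to
\Eq{ordinary} for the octet and decuplet and to \Eq{Theta} for the $\Theta^+$.
The wave functions of Ref.~\cite{D04} are their lowest terms. Exact relations
between distributions follow in Section~V, and the series is summed in
Section~VI.

\section{The soliton as a two-flavor state}

Let $a^\dagger_f(x)$ and $b^\dagger_f(x)$ create a quark and an antiquark of
flavor $f=1,2,3=u,d,s$. The label $x$ collects color, spin and momentum. The
indices $i,j$ take the values $1,2$ and are summed when repeated. Before
rotation the soliton is the state~\cite{PP,D04}
\beq
\Phi=\prod_{{\rm color}=1}^{N_c}(F\cdot a^\dagger)\;
\exp\left(a^\dagger W b^\dagger\right)|0\rangle ,
\label{Phi}
\eeq
where $F$ is the valence wave function and $W$ is that of a pair.

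The hedgehog field does not act on strange quarks, so $a_3\Phi=b_3\Phi=0$. I
call a state with this property {\em light}. Until Section~VI, I use only that
$\Phi$ is light and has $N_c$ more quarks than antiquarks. The results
therefore hold for exact or approximate $F$ and $W$, in the rest frame or the
infinite momentum frame, and before or after projection on total momentum.
When norms are taken, an ultraviolet cutoff making $F$ and $W$ square
integrable is understood, and the momentum delta function, if any, is removed.
As in the papers quoted above, flavor $SU(3)$ is exact.

The flavor generators of quarks, of antiquarks and of the whole system are
\beq
A_{fg}=\sum_x a^\dagger_f a_g,\qquad B_{fg}=\sum_x b^\dagger_f b_g,\qquad
T_{fg}=A_{fg}-B_{gf}.
\eeq
In a sector with $n$ pairs they act on finitely many flavor indices. Since I
work with these operators throughout, all exchange terms are included
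automatically.

The $A$'s and $B$'s form two commuting $U(3)$ algebras, so quarks and
antiquarks have separate flavor Young diagrams, $\lambda$ and $\mu$. In a light
state each has at most two rows,
\beq
\lambda_{1,2}=\half(N_c+n)\pm I_Q,\qquad \mu_{1,2}=\half n\pm I_{\bar Q},
\eeq
where $I_Q$ and $I_{\bar Q}$ are the isospins of all quarks and of all
antiquarks. None of the generators changes $\lambda$ or $\mu$. Thus {\em a
rotation creates strange quarks, but the diagrams still have two rows}. The
derivation rests on this fact.

\section{Rotational multiplets}

I label a multiplet by its $U(3)$ highest weight $\rho=(\rho_1,\rho_2,-E)$,
with $\rho_1+\rho_2-E=N_c$. By the quantization rule~\cite{Witten} it occurs
with spin $J$ if it contains states $|JM\rangle$ of zero strangeness and
isospin $J$. Their $U(2)$ labels are $\nu_{1,2}=N_c/2\pm J$, and the condition
reads $\rho_1\ge\nu_1\ge\rho_2\ge\nu_2\ge-E$. It implies $E\ge0$. At $N_c=3$,
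$$
{\bf 8}=(2,1,0),\quad {\bf 10}=(3,0,0),\quad
{\bf\overline{10}}=(2,2,-1),\quad {\bf 27}=(3,1,-1),\ \ldots
$$

A state annihilated by $T_{13}$ and $T_{23}$ will be called a {\em top} state,
and $p$ will denote the orthogonal projector on all such states. The top states
of $\rho$ have strangeness $+E$ and isospin $I=(\rho_1-\rho_2)/2$. Examples are
$N$, $\Delta$ and $\Theta^+$. It is enough to find these, since lowering
operators give the other members.

The member $\alpha$ of a multiplet has the wave function
\beq
\Psi_\alpha=\dim\rho\int\! dR\;D^{\rho}_{\alpha,Jk}(R)^*\,U(R)\,\Phi ,
\label{proj}
\eeq
where $U(R)$ rotates all flavors and $k$ labels the spin state. This is the
wave function of Ref.~\cite{D04} multiplied by $\sqrt{\dim\rho}$. By Schur
orthogonality, the operator in \Eq{proj} acts as $|\alpha\rangle\langle Jk|$ on
each copy of $\rho$ and annihilates other multiplets.

Let $P^J_{Mk}$ be the analogous operator for isospin. In each Fock sector it is
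a polynomial in the isospin generators. The light states
\beq
\chi_M=P^J_{Mk}\,\Phi
\eeq
are the baryons of the two-flavor model. In \Eq{proj} one may replace
$(k,\Phi)$ by $(M,\chi_M)$ for any $M$.

I need one known result, the norm of a lowered state. I recall its derivation
by the vector coherent state method~\cite{HLR,Rowe} to fix the conventions.
Define
\beq
\Gamma(\lambda)=(\lambda_1+1)!\,\lambda_2!\,,\qquad
d(\lambda)=(\lambda_1+2)(\lambda_2+1).
\eeq
Take the multiplet $(\lambda_1,\lambda_2,0)$ of any $U(3)$ algebra $G_{fg}$.
It is spanned by the vectors
$$
\pi\,[\,\varphi(z_1,z_2)\otimes v\,]=\varphi(G_{31},G_{32})\,v ,
$$
where $v$ is a top state and $\varphi$ is a polynomial. Give the polynomials
the oscillator norm, $z_j^\dagger=\partial_j$, and let $\kappa=z_j\partial_j$
be the degree. On $\varphi\otimes v$ the $U(2)$ generators are
$G^0_{ij}-z_j\partial_i$, where $G^0$ acts on $v$. Each $U(2)$ type $\lambda'$
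occurs once, so $K=\pi^\dagger\pi$ is a number on it.

Commuting $G_{i3}$ through $\varphi$ gives
$G_{i3}\pi=\pi(\partial_jG^0_{ij}-\kappa\partial_i)=\pi[\partial_i,\Omega]$,
where
$$
\Omega=z_i\partial_jG^0_{ij}-\half\kappa(\kappa-1)
=\half\left[c(\lambda)-c(\lambda')\right]+\kappa ,
$$
and $c(\lambda)=\lambda_1(\lambda_1+1)+\lambda_2(\lambda_2-1)$ is the $U(2)$
Casimir. The adjoint of $\pi z_i=G_{3i}\pi$ then yields
$\partial_iK=K[\partial_i,\Omega]$, that is
$$
K(\lambda')=(\lambda_1'+2)\,K(\lambda_1'+1,\lambda_2'),\qquad
K(\lambda')=(\lambda_2'+1)\,K(\lambda_1',\lambda_2'+1),
$$
whenever $\partial_i$ connects the two types. For $\kappa>0$ at least one of
these applies. Since $K=1$ at the top,
\beq
K(\lambda')=\Gamma(\lambda)/\Gamma(\lambda').
\label{K}
\eeq

I shall use \Eq{K} in two further forms. First, $\pi\pi^\dagger$ has the same
nonzero eigenvalues as $\pi^\dagger\pi$. Hence on states of type $\lambda'$,
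lying $\kappa$ steps below the top,
\beq
G_{3j_1}\cdots G_{3j_\kappa}\,G_{j_\kappa3}\cdots G_{j_13}
=\kappa!\;\Gamma(\lambda)/\Gamma(\lambda').
\label{Ka}
\eeq
Second, \Eq{K} applies to $\rho$ after all labels are shifted by $E$. With a
suitable common phase of the states $|JM\rangle$,
\beq
\langle{\rm top},M-\half E|\,T_{23}^E\,|JM\rangle=\sqrt{E!\,K_\rho}\;C_M,
\qquad
K_\rho=\frac{\Gamma(\rho_1+E,\rho_2+E)}{\Gamma(\nu_1+E,\nu_2+E)},
\label{Kb}
\eeq
where $C_M=\langle I,M-\half E;\half E,\half E|JM\rangle$ is an ordinary
Clebsch--Gordan coefficient.

\section{Quark wave functions}

The projection is done in two steps. I first express a top state through its
part without strange quarks, and then compute that part. The first step is an
explicit case of a standard principle: a highest vector of a tensor product is
fixed by its leading term. The operator $p$ is a version of the extremal
projector of Ref.~\cite{AST}.

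Let $\Psi$ be any top state whose quark diagrams have at most two rows. Let
$\Psi^{[\kappa]}$ be its part with $\kappa$ strange quarks. The condition
$T_{j3}\Psi=0$ means $A_{j3}\Psi^{[\kappa]}=B_{3j}\Psi^{[\kappa-1]}$, and hence
$$
A_{j_\kappa3}\cdots A_{j_13}\Psi^{[\kappa]}
=B_{3j_1}\cdots B_{3j_\kappa}\Psi^{[0]} .
$$
Multiply by $A_{3j_1}\cdots A_{3j_\kappa}$, use \Eq{Ka} for the algebra $A$,
and sum over $\kappa$. The result is
\beq
\boxed{\;\Psi=\hat\Gamma\,e^{S}\,\hat\Gamma^{-1}\,\Psi^{[0]},\qquad
S=A_{3j}B_{3j}.\;}
\label{master}
\eeq
A hat means that the function is evaluated on the $U(2)$ labels of the $u,d$
quarks present, $\half(A_{11}+A_{22})\pm I_Q$. The operator $S$ turns a
$u\bar u$ or $d\bar d$ pair into $s\bar s$, leaving colors, spins and momenta
alone. The exponential terminates in every Fock sector.

To find $\Psi^{[0]}$, write \Eq{proj} with $(M,\chi_M)$ and average over $M$.
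Parametrize the rotation as
$$
R=V R_\theta V',\qquad R_\theta=e^{\theta(T_{23}-T_{32})},\qquad
dR=dV\,dV'\;2(1-t)\,dt ,
$$
where $V,V'$ are isospin--hypercharge rotations and $t=\cos^2\theta$. The
weight is the distribution of $t=|R_{33}|^2$ for a random unit vector with three
complex components. After the sum over $M$ the integrand does not depend on
$V'$. The integral over $V$ selects strangeness $E$ and gives $P^I/(2I+1)$.

Under $R_\theta$ one has
$a_2^\dagger\to a_2^\dagger\cos\theta-a_3^\dagger\sin\theta$, and the same for
$b_2^\dagger$. The part of $U(R_\theta)\chi_M$ with no strange quarks and $E$
strange antiquarks is therefore
$$
\frac{\sin^E\theta}{E!}\,(\cos\theta)^{A_{22}+B_{22}}\,(-B_{32})^E\chi_M .
$$
The Wigner function follows from \Eq{Kb} and the factorization
$R_\theta=e^{-T_{32}\tan\theta}(\cos\theta)^{T_{22}-T_{33}}e^{T_{23}\tan\theta}$.
The first exponential is trivial on a top bra, which leaves
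$$
\frac{\tan^E\theta}{E!}\,(\cos\theta)^{A_{22}-B_{22}+E}\,\sqrt{E!\,K_\rho}\;C_M .
$$
Here $T_{22}-T_{33}$ has been written through its value on the preceding state,
which has the same weight as the top bra.

In the product $B_{22}$ cancels, and the angle enters as $(1-t)^Et^{A_{22}}$.
The last integral is a beta function. For the top state with isospin projection
$M'$ one obtains
\beq
\boxed{\;\Psi^{[0]}_{M'}=c_\rho\sum_M C_M\,P^I_{M',\,M-E/2}\;
f_E(A_{22})\,(-B_{32})^E\,\chi_M ,\;}
\label{lead}
\eeq
where
$$
f_E(r)=\frac{r!}{(r+E+2)!},\qquad
c_\rho=\frac{2(E+1)\dim\rho}{(2I+1)(2J+1)}\sqrt{\frac{K_\rho}{E!}} .
$$
Equations (\ref{master}) and (\ref{lead}) solve the projection problem for all
$\rho$, $J$, $N_c$ and $n$.

The norm needs no further integration. A top state of strangeness $E$ and
isospin $I$ can belong only to $\rho$, and $T_{23}^E\chi_M=(-B_{32})^E\chi_M$.
So \Eq{Kb} implies
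\beq
\sqrt{E!\,K_\rho}\;C_M\,\Psi_{M'}=p\,P^I_{M',\,M-E/2}\,(-B_{32})^E\chi_M .
\label{alt}
\eeq
Take the scalar product with $\Psi_{M'}$. On the right $p$ drops out, and only
the known part $\Psi^{[0]}_{M'}$ contributes. \Eq{alt} also shows that there
are no components with $n<E$. At $n=E$ all antiquarks are strange, the state on
which $p$ acts is already a top state, and $p$ can be omitted.

{\em Octet and decuplet.} For $E=0$ the sum in \Eq{lead} is $2J+1$ times the
isospin average of $f_0(A_{22})$, acting on $\chi_{M'}$. The average
telescopes:
\beq
\frac1{\lambda_1-\lambda_2+1}\sum_{r=\lambda_2}^{\lambda_1}
\frac1{(r+1)(r+2)}=\frac1{d(\lambda)} .
\label{avg}
\eeq
Since $\dim\rho=\half(2J+1)d(\nu)$,
\beq
\Psi_M=\hat\Gamma\,e^S\,\hat\Gamma^{-1}\,w\,\chi_M,\qquad
\|\Psi_M\|^2=\langle\chi_M|w|\chi_M\rangle,\qquad w=\frac{d(\nu)}{\hat d}.
\label{ordinary}
\eeq
Without pairs $w=1$ and $\Psi=\chi$. For a non-relativistic hedgehog level this
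is the $SU(6)$ wave function.

The argument applies to a light state $\phi$ of any color and quark number. If
$\phi$ has $U(2)$ type $\tau$ with $\tau_2\ge0$, then
\beq
(p\,\phi)^{[0]}=d(\tau)\,\hat d^{-1}\phi .
\label{pphi}
\eeq
This remains true at $\tau_2=-1$, where both sides vanish.

{\em Antidecuplet.} Let $N_c$ be odd, $J=\half$ and $h=(N_c+3)/2$, so that
$h=3$ in the real world. The $\Theta^+$ has $E=1$, $I=0$, $K_\rho=h$ and
$\dim\rho=\half(h+1)(h+2)$. From now on the subscripts $1,2$ on a doublet stand
for $M=\pm\half$; thus $N_1$ is the proton and $N_2$ the neutron. Put
$\eta=\epsilon_{ij}B_{3i}\chi_j=-2P^0B_{32}\chi_1$. Equations (\ref{alt}) and
(\ref{lead}) become
\beq
\Theta=\frac{p\,\eta}{2\sqrt h},\qquad
\Theta^{[0]}=-2\sqrt h\,\dim\rho\;P^0f_1(A_{22})B_{32}\chi_1 .
\label{eta}
\eeq

At given $n$ the diagrams $\lambda,\mu$ that can form a doublet are labeled by
one integer,
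\beq
m=\begin{cases}\half n-I_{\bar Q},& I_Q=I_{\bar Q}+\half,\\
\half n+I_{\bar Q}+1,& I_Q=I_{\bar Q}-\half.\end{cases}
\eeq
It runs from $0$ to $n+1$, skipping $\lfloor n/2\rfloor+1$. In both cases
$d(\lambda)=(m+h-1)(n-m+h+1)$. Being a function of $\lambda$ and $\mu$, the
label $m$ commutes with all $A$'s and $B$'s.

For given $\lambda,\mu$ there is exactly one normalized light flavor state $e$
with the isospin of the proton. If $\zeta$ is an isosinglet with one $\bar s$
and no $s$, then $B_{23}\zeta$ is proportional to $e$. Therefore
$\langle\zeta|f_1B_{32}|e\rangle
=\langle e|f_1|e\rangle\langle\zeta|B_{32}|e\rangle$, and $f_1$ in \Eq{eta} can
be replaced by its mean value in $e$.

By the spin-$\half$ Clebsch--Gordan coefficients, the probability of $A_{22}=r$
in $e$ is proportional to $\lambda_1-r$ in the first case and to
$r-\lambda_2+1$ in the second. Since $2f_1(r)$ is the second difference of
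$1/(r+1)$, summation by parts over $\lambda_2\le r\le\lambda_1$ gives
$$
\frac{\sum(\lambda_1-r)f_1(r)}{\sum(\lambda_1-r)}
=\frac1{d(\lambda)(\lambda_2+2)},\qquad
\frac{\sum(r-\lambda_2+1)f_1(r)}{\sum(r-\lambda_2+1)}
=\frac1{d(\lambda)(\lambda_1+3)} .
$$
In terms of $m$ the two results coincide:
\beq
\langle e|f_1(A_{22})|e\rangle=\frac1{d(\lambda)\,(m+h)} .
\label{f1}
\eeq

Now $B_{3i}$ commutes with $T_{j3}$, so $\epsilon_{ij}B_{3i}N_j$ is a top state.
Its part without strange quarks is $w\eta$, which in each sector is
proportional to $\Theta^{[0]}$. By \Eq{master} the complete states are
proportional too:
\beq
\boxed{\;\Theta=\frac{\sqrt h\,(h+2)}{2(h-1)}\;\frac1{m+h}\;
\left(B_{31}N_2-B_{32}N_1\right).\;}
\label{Theta}
\eeq
{\em The whole $\Theta^+$ wave function is obtained from the nucleon's by
making one light antiquark strange and dividing by $m+h$.}

It remains to find the norm. In the state $e$ the numbers of antiquarks satisfy
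$\bar u+\bar d=n$. By the Land\'e formula $\bar d-\bar u$ equals
$-\frac23I_{\bar Q}$ in the first case and $\frac23(I_{\bar Q}+1)$ in the
second, so $2\bar d-\bar u=m$. Removing a $\bar u$ from $e$ leaves pure
isospin 1, and the isospin-1 part of the $\bar d$ number is $\half\bar u$. The
isospin-0 part is then $\bar d-\half\bar u=\half m$. Hence
$\|\eta\|^2=\sum_x\|\epsilon_{ij}b_i(x)\chi_j\|^2=2m\|\chi_1\|^2$.

If $Z(n,m)$ is the squared norm of $\chi_1$ in a sector,
Eqs.~(\ref{ordinary}), (\ref{eta}) and (\ref{f1}) give the squared norms
\beq
\cN_N(n,m)=\frac{(h^2-1)\,Z(n,m)}{(m+h-1)(n-m+h+1)},\qquad
\frac{\cN_\Theta(n,m)}{\cN_N(n,m)}=\frac{h+2}{2(h-1)}\;\frac{m}{m+h}.
\label{norms}
\eeq
At $N_c=3$ the Fock probabilities of the $\Theta^+$ are thus those of the
nucleon, reweighted with $m/(m+3)$. Through nine quarks the weights are
$$
\begin{array}{c|c|cc|ccc|cccc}
 &3Q&\multicolumn{2}{c|}{5Q}&\multicolumn{3}{c|}{7Q}&\multicolumn{4}{c}{9Q}\\
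m&0&0&2&0&1&3&0&1&3&4\\ \hline
\cN_N/Z&1&4/5&2/3&2/3&8/15&8/15&4/7&4/9&2/5&4/9\\
\cN_\Theta/Z&0&0&1/3&0&1/6&1/3&0&5/36&1/4&20/63
\end{array}
$$

With one pair only $m=2$ contributes to the $\Theta^+$. The four quarks then
have zero isospin, which is the flavor structure
$\epsilon^{f_1f_2}\epsilon^{f_3f_4}\delta^3_{f_5}$ of Ref.~\cite{D04}. As a
check on the weights, add one isoscalar pair to a 3-quark nucleon and ignore
exchange. Then $m=2$ has probability $\frac14$, and the two norms are
$\frac{23}{30}$ and $\frac1{12}$. Divided by the dimensions 8 and 10, they are
in the ratio $23:2$, as are the scalar-pair terms in the 5-quark norms of
Ref.~\cite{DP05}.

\section{Quark and antiquark distributions}

Let $\Psi$ and $\Psi'$ be top states of the same multiplet with $E=0$. They may
differ in spin and momentum. Define
$\bar s=\langle\Psi'_M|b_3^\dagger(y)b_3(x)|\Psi_M\rangle$, and similarly the
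other flavors and the quark densities. The labels $x,y$ are arbitrary, so this
covers unpolarized, helicity and transversity distributions and their
off-forward versions. I do not divide by the norms.

Removing a light particle changes the isospin to $J\pm\half$. Let $\Pi_\pm$
project on these values, and put
\beq
\bar q_\pm=\frac1{2J+1}\sum_{M}\langle b_j(y)\Psi'_M|\Pi_\pm|b_j(x)\Psi_M\rangle .
\label{channels}
\eeq
Define $q_\pm$ in the same way with $a_j$. For the proton, isospin algebra
gives
$$
\bar q_+=\tfrac32\bar u,\quad \bar q_-=\bar d-\half\bar u,\qquad
q_+=\tfrac32 d,\quad q_-=u-\half d .
$$
A superscript $0$ will mean that $(\Psi',\Psi)$ is replaced by the two-flavor
pair $(\chi',w\chi)$. Finally, let $h_+=\nu_1+2$ and $h_-=\nu_2+1$. Then
$d(\nu)=h_+h_-$, and $h_\pm=h\pm1$ for the nucleon.

{\em Antiquarks.} The operator $b_j$ commutes with $T_{i3}$ and with all $A$'s.
So $\Pi_\pm b_j\Psi_M$ is a top state with two-row quark diagrams, and its part
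without strange quarks is $w\Pi_\pm b_j\chi_M$. Its $U(2)$ type $\tau$ has
$d(\tau)=(h_\pm+1)h_\mp$. By Eqs.~(\ref{master}) and (\ref{pphi}),
\beq
\Pi_\pm b_j\Psi_M=\frac{h_\pm}{h_\pm+1}\;p\,\Pi_\pm b_j\chi_M,\qquad
\bar q_\pm=\frac{h_\pm}{h_\pm+1}\;\bar q^{\,0}_\pm .
\label{qbar}
\eeq
The flavor-singlet density commutes with $p$, and $\Psi'=p\chi'$. This gives
$\bar q_++\bar q_-+\bar s=\bar q^{\,0}_++\bar q^{\,0}_-$. Consequently
\beq
\bar s=\frac{\bar q_+}{h_+}+\frac{\bar q_-}{h_-}.
\label{sbar}
\eeq
For the $\Delta^{++}$ at $N_c=3$ this is $\bar s=\bar d$, as $U$-spin demands.
For the proton it is a constraint that symmetry alone does not impose:
\beq
\bar s=\frac{3\bar u}{N_c+5}+\frac{2\bar d-\bar u}{N_c+1},
\qquad\mbox{or}\qquad
\boxed{\;8\,\bar s=\bar u+4\,\bar d\;}\quad\mbox{at }N_c=3 .
\label{sumrule}
\eeq
It holds in each Fock sector, at every momentum and for every spin structure.
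For a diagonal density $\bar q_\pm\ge0$. At $N_c=3$, therefore, between one
fifth and one third of the antiquarks of any given momentum and spin are
strange.

The meaning of \Eq{sumrule} is seen by taking an arbitrary octet state, not
necessarily a soliton. One has $T_{i3}b_3\Psi=b_i\Psi$. By \Eq{Ka} with
$\kappa=1$, the right-hand side of \Eq{sbar} is then $\|(1-p)b_3\Psi\|^2$. So
$SU(3)$ symmetry gives only $8\bar s\ge\bar u+4\bar d$, a positivity bound of
the kind studied by Nachtmann~\cite{Nachtmann}. The remainder $p\,b_3\Psi$ is a
top state in which every term has a strange quark. By \Eq{master} it vanishes
for two-row diagrams. {\em For given $\bar u$ and $\bar d$, the soliton has the
least $\bar s$ that flavor symmetry allows.}

The same coefficients are known in another setting. In the slowly rotating
soliton, to first order in the angular velocity, the singlet axial charge is
related to the hyperon decay constants by $g_A^{(0)}=9F-5D$~\cite{KPG}. This
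means $8\Delta s=\Delta u+4\Delta d$ for the integrated sum of quarks and
antiquarks. \Eq{sumrule} concerns antiquarks alone, is local in momentum, and
involves no expansion.

{\em Quarks.} Since $a_j^\dagger$ maps top states to top states,
$p\,a_j\Psi_M=p\,a_j\chi_M$. The vector $v_M=a_3\Psi_M$ is a top state of the
multiplet $(\nu_1,\nu_2,-1)$, and $T_{i3}a_j\Psi_M=-\delta_{ij}v_M$. One step
below the top of that multiplet, \Eq{K} gives $K=h_\mp$ for isospin
$J\pm\half$. The vector $-\pi K^{-1}(z_j\otimes v_M)$ is orthogonal to all top
states and has the same image under $T_{i3}$ as $a_j\Psi_M$. It therefore
equals $(1-p)a_j\Psi_M$, and
\beq
\Pi_\pm a_j\Psi_M=p\,\Pi_\pm a_j\chi_M-\frac1{h_\mp}\,\Pi_\pm T_{3j}v_M .
\label{adec}
\eeq
By \Eq{pphi} the first term contributes to $q_\pm$ the amount
\beq
q^1_\pm=\frac{h_\pm(h_\mp-1)}{2J+1}\sum_M
\langle a_j(y)\chi'_M|\,\Pi_\pm\,\hat d^{-1}\,|a_j(x)\chi_M\rangle .
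\eeq
The second term is evaluated with \Eq{K}. The singlet relation
$q_++q_-+s=q^0_++q^0_-$ then fixes $s$. With $\delta_\pm=q^0_\pm-q^1_\pm$, and
using $h_+-h_-=2J+1$,
\beq
q_\pm=q^1_\pm+\frac{2J+1\pm1}{2J+1}\,\frac{s}{h_\mp},\qquad
s=\frac{h_+h_-\,(\delta_++\delta_-)}{(h_++1)(h_-+1)} .
\label{quarks}
\eeq
All six flavor densities are now expressed through two-flavor matrix elements.

{\em The $\Theta^+N$ transition.} There are two transition densities,
$$
X=\langle\Theta'|\epsilon_{ij}\,a_i^\dagger(y)a_3(x)|N_j\rangle,\qquad
\bar X=\langle\Theta'|\epsilon_{ij}\,b_3^\dagger(y)b_i(x)|N_j\rangle .
$$
Both operators map top states to top states. By \Eq{eta} one may thus replace
$\Theta'$ with $\eta'/(2\sqrt h)$.

For antiquarks, $b_3(y)\eta'=\epsilon_{ij}b_i(y)\chi'_j$, which gives
$\bar X=2\bar q^{\,0}_-/\sqrt h$. For quarks, write
$\eta'=-\epsilon_{i'j'}T_{i'3}\chi'_{j'}$ and move the generator past
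$a_i^\dagger$. The commutator vanishes on the light bra, so
$$
X=-\frac1{2\sqrt h}\,\epsilon_{i'j'}\epsilon_{ij}\,
\langle a_i(y)\chi'_{j'}|T_{3i'}v_j\rangle .
$$
Take $T_{3i'}v_j$ from \Eq{adec}. Only its light part contributes, and
$$
-\langle a_i\chi'_{j'}|T_{3i'}v_j\rangle
=\tfrac23h_-\delta_+\left(\delta_{ii'}\delta_{jj'}-\half\delta_{ij'}\delta_{i'j}\right)
+h_+\delta_-\,\delta_{ij'}\delta_{i'j}.
$$
Contracting the indices and using \Eq{qbar}, one finds
\beq
\boxed{\;X=\frac{(h-1)\,\delta_+-(h+1)\,\delta_-}{\sqrt h},\qquad
\bar X=\frac{\sqrt h}{h-1}\,(2\bar d-\bar u).\;}
\label{trans}
\eeq
The antiquark part of the transition is a distribution of the proton itself.

The vector charge $T_{i3}$ cannot connect different multiplets, so the traces
of $X$ and $\bar X$ must agree. This is a useful check. Take $N_c=3$, $n=1$ and
$Z=1$. For $m=0$ the traces are $\delta_+=\frac15$ and $\delta_-=\frac1{10}$,
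and both sides vanish. For $m=2$ they are $\delta_+=\frac12$,
$\delta_-=-\frac1{12}$ and $2\bar d-\bar u=\frac89$, and both sides equal
$4/(3\sqrt3)$.

In the infinite momentum frame the axial charge counts helicities. Let $\Delta$
denote the trace weighted with twice the helicity. At $N_c=3$ and zero momentum
transfer, the constant used in Refs.~\cite{DP05,L06} to estimate the $\Theta^+$
width is, up to a phase convention,
\beq
g_A(\Theta\to KN)=\frac1{\sqrt{\cN_\Theta\,\cN_N}}
\left[\frac{\Delta\delta_+-2\Delta\delta_-}{\sqrt3}
+\frac{\sqrt3}4\left(2\Delta\bar d-\Delta\bar u\right)\right],
\label{gA}
\eeq
where $\cN_\Theta$ and $\cN_N$ are the full squared norms. All Fock components
and all exchange terms are included.

The same flavor combination controls the Fock expansion of the $\Theta^+$. Let
$\alpha_n$ be the contribution of the $n$-pair sector to the integrated
$2\bar d-\bar u$ of the proton. At $N_c=3$, \Eq{qbar} gives
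$\alpha_n=\frac23\sum_m m\,\cN_N(n,m)$. Only $1\le m\le n+1$ contributes, so
\Eq{norms} implies
\beq
\frac{15\,\alpha_n}{8(n+4)}\;\le\;\sum_m\cN_\Theta(n,m)\;\le\;\frac{15\,\alpha_n}{32},
\eeq
with equality on the left at $n=1$. In particular, the ratio of 7-quark to
5-quark probabilities in the $\Theta^+$ lies between $\frac56$ and $\frac54$
times $\alpha_2/\alpha_1$, whatever the soliton profile.

\section{The sum over pairs}

The remaining two-flavor matrix elements can be summed because \Eq{Phi} is a
Slater determinant for each color. In a basis of free positive- and
negative-energy states its occupied orbitals are the columns of
$\left(\begin{smallmatrix}F&W\\0&1\end{smallmatrix}\right)$.

Let $\Phi(g,g')$ be the state with $F\to gF$ and $W\to gWg'$, where $g,g'$ are
bounded one-particle operators that do not act on color. The overlap of two
Slater determinants is the determinant of the overlaps of their
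orbitals~\cite{Lowdin}, a fact long used for projection in nuclei~\cite{PY}.
Thus
\beq
\langle\Phi|\Phi(g,g')\rangle={\cal D}(g,g')^{N_c},\qquad
{\cal D}=\det\begin{pmatrix}F^\dagger gF&F^\dagger gWg'\\
W^\dagger gF&1+W^\dagger gWg'\end{pmatrix}.
\eeq
For square-integrable $W$ this is a convergent Fredholm determinant.

Isospin rotations, $t^{A_{22}}$ and the pair-counting factor $z^n$ all act on
$\Phi$ in this way. Therefore
\beq
Z_M(t,z)\equiv\langle\chi_M|z^nt^{A_{22}}|\chi_M\rangle
=(2J+1)^2\!\int\! dV dV'\,D^J_{Mk}(V')\,D^J_{Mk}(V)^*\;{\cal D}(g,g')^{N_c},
\label{Z}
\eeq
where now $V,V'\in SU(2)$, $g=V'^\dagger\,{\rm diag}(1,t)\,V$ and
$g'=zV^\dagger V'$.

By \Eq{avg}, $\hat d^{-1}$ is the isospin average of
$\int_0^1dt\,(1-t)\,t^{A_{22}}$. For the $\Theta^+$, write
$m/(m+h)=1-h/(m+h)$ and use \Eq{f1} with
$f_1(r)=\half\int_0^1dt\,(1-t)^2t^r$. The generating functions of the squared
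norms are then
\begin{align}
\cN_{E=0}(z)&=\frac{h_+h_-}{2J+1}\int_0^1\!dt\,(1-t)\sum_MZ_M(t,z),\\
\cN_\Theta(z)&=\frac{(h+1)(h+2)}4\int_0^1\!dt\,(1-t)
\left[Z_1+Z_2-h(1-t)Z_1\right].
\end{align}
The probability of $n$ pairs is the coefficient of $z^n$ in $\cN(z)/\cN(1)$.
Both functions are entire in $z$, since ${\cal D}$ is entire and the integration
domain is compact. To project on total momentum, one includes a translation in
$g$ and $g'$ and takes the Fourier transform with respect to it.

The densities need nothing more. The projectors $\Pi_\pm$ act on the indices
$(j,M)$ by Clebsch--Gordan coefficients. An insertion of $a^\dagger a$ or
$b^\dagger b$, summed over color, is a first variation of ${\cal D}^{N_c}$ with
respect to $g$ or $g'$. Hence $\bar q^{\,0}_\pm$, $q^0_\pm$ and $q^1_\pm$, and
with them \Eq{gA}, are integrals of the same type as \Eq{Z}. Their dimension
does not depend on the number of pairs.

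These statements are exact for the projected mean-field state, not for QCD.
They refer to the low normalization point of the model and neglect the strange
quark mass, which will modify \Eq{sumrule}. The densities are those that
conserve the number of particles, as is appropriate for charges and forward
distributions in the infinite momentum frame. I have not evaluated the
determinant for a particular soliton, so no new value of the $\Theta^+$ width is
claimed, nor does the projection decide whether such a resonance exists. Given
$F$ and $W$, however, the constant (\ref{gA}) can now be computed without
truncating the Fock expansion.

\begin{thebibliography}{99}

\bibitem{PP} V.~Petrov and M.~Polyakov, hep-ph/0307077.

\bibitem{D04} D.~Diakonov, {\it Quark structure of chiral solitons},
hep-ph/0408219.

\bibitem{DP04} D.~Diakonov and V.~Petrov, hep-ph/0409362.

\bibitem{DP05} D.~Diakonov and V.~Petrov, Phys. Rev. D {\bf 72}, 074009 (2005),
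hep-ph/0505201.

\bibitem{L06} C.~Lorc\'e, Phys. Rev. D {\bf 74}, 054019 (2006), hep-ph/0603231.

\bibitem{L07} C.~Lorc\'e, {\it Baryon vector and axial content up to the 7Q
component}, arXiv:0708.3139.

\bibitem{L10} C.~Lorc\'e, {\it Exotic and non-exotic baryon properties on the
light cone}, arXiv:1010.1685.

\bibitem{KKP} J.-Y.~Kim, H.-Ch.~Kim and M.~V.~Polyakov, arXiv:2110.05889.

\bibitem{Witten} E.~Witten, Nucl. Phys. B {\bf 223}, 433 (1983);
E.~Guadagnini, Nucl. Phys. B {\bf 236}, 35 (1984).

\bibitem{HLR} K.~T.~Hecht, R.~Le~Blanc and D.~J.~Rowe, J. Phys. A {\bf 20},
2241 (1987).

\bibitem{Rowe} D.~J.~Rowe, {\it Vector coherent state representations and their
inner products}, arXiv:1207.0126.

\bibitem{AST} R.~M.~Asherova, Yu.~F.~Smirnov and V.~N.~Tolstoy, Theor. Math.
Phys. {\bf 8}, 813 (1971).

\bibitem{Nachtmann} O.~Nachtmann, Nucl. Phys. B {\bf 38}, 397 (1972).

\bibitem{KPG} H.-Ch.~Kim, M.~Prasza{\l}owicz and K.~Goeke, hep-ph/9910282.

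\bibitem{Lowdin} P.-O.~L\"owdin, Phys. Rev. {\bf 97}, 1474 (1955).

\bibitem{PY} R.~E.~Peierls and J.~Yoccoz, Proc. Phys. Soc. A {\bf 70}, 381
(1957).

\end{thebibliography}

\end{document}
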